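\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fh}{\mathfrak{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1: \textit{#2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Density convergence in the Breuer--Major theorem\\ for smooth functions and arbitrary spectral measures}
\author{Claude}
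\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a stationary Gaussian sequence with covariance in $\ell^d$, let $f$ be a smooth function of Hermite rank $d$, and suppose that $V_n=n^{-1/2}\sum_{k<n}f(X_k)$ has a nondegenerate Gaussian limit. We prove that the density of $V_n$ and all its derivatives converge uniformly as soon as the derivative of $f$ of order $\lceil d/2\rceil$ has a finite negative moment. The function need not be a polynomial, and nothing is assumed on the spectral measure. For $d\le2$ the condition is also necessary. For every $d\ge4$, a counterexample shows that the order $\lceil d/2\rceil$ cannot be lowered.
\end{abstract}

\section{Introduction}

Throughout the paper $X=\{X_k;k\in\Z\}$ is a stationary sequence of jointly Gaussian variables, each with the standard law $\gamma$. Its covariance and its spectral measure are denoted by $\rho$ and $\mu$, so that $\rho(k)=\E[X_0X_k]=\int_{[-\pi,\pi)}e^{\ii kx}\mu(dx)$. Given a function $f=\sum_{q\ge d}c_qH_q\in L^2(\gamma)$ of Hermite rank $d\ge1$, we study
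\[
V_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f(X_k).
\]
The starting point is the theorem of Breuer and Major \cite{BM}.

\begin{theorem}\label{thm:BM}
If $\rho\in\ell^d(\Z)$, then $\sigma_n^2=\E[V_n^2]$ converges to $\sigma^2=\sum_{q\ge d}q!\,c_q^2\sum_{k\in\Z}\rho(k)^q$, and $V_n$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{theorem}

When $\sigma^2>0$ and $f$ has one square integrable derivative, the convergence holds in total variation \cite{ADP}; see \cite{NNP} for rates. Uniform convergence of densities is more delicate. The Malliavin calculus approach, developed by Hu, Lu and Nualart \cite{HLN}, requires negative moments of the derivative $DV_n$:
\begin{equation}\label{eq:neg}
\text{for every $p\ge1$ there is $n_0$ such that }\ \sup_{n\ge n_0}\E\bigl[\|DV_n\|^{-p}\bigr]<\infty .
\end{equation}
Hu, Nualart, Tindel and Xu \cite{HNTX} proved \eqref{eq:neg} when $f$ is a polynomial and $\mu$ has a density with integrable logarithm. Herry, Malicet and Poly \cite{HMP} then showed that such bounds are automatic in a finite sum of Wiener chaoses whose top component has a nondegenerate Gaussian limit. This gives \eqref{eq:neg} for polynomials of degree $q$ whenever $\sum_k\rho(k)^q>0$. Within a single chaos, optimal rates for the densities are now known \cite{ENP}; see also \cite{CCL} for vectors. All these results on \eqref{eq:neg} rely on $f$ being a polynomial.

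Our aim is to treat general smooth functions, under the sole summability condition of Theorem~\ref{thm:BM}.

\begin{hypothesis}\label{hyp}
The function $f$ is $C^\infty$, and $f$ and all its derivatives belong to $L^p(\gamma)$ for every $p<\infty$. It has Hermite rank $d\ge1$, $\rho\in\ell^d(\Z)$, and $\sigma^2>0$.
\end{hypothesis}

Some nondegeneracy is needed, since $V_n$ has an atom if $f$ is constant on an interval. For $j\ge1$ we consider the condition
\begin{equation}\tag{$N_j$}
\E\bigl[|f^{(j)}(X_0)|^{-\kappa}\bigr]<\infty\quad\text{for some }\kappa>0 .
\end{equation}
These conditions become stronger as $j$ increases (see Section~\ref{ss:mall}). Here is our main result, in which $\mu^{*j}$ is the $j$th convolution power of $\mu$ on the circle.

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp}, condition $(N_{\lceil d/2\rceil})$ implies \eqref{eq:neg}. More generally, \eqref{eq:neg} holds if $(N_j)$ is satisfied for some $j\ge1$ such that $\mu^{*j}$ has a nonzero absolutely continuous part.
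\end{theorem}

The first assertion follows from the second, because $\rho^j\in\ell^2$ when $2j\ge d$. Write $\phi_s$ for the density of $\mathcal N(0,s^2)$, and let $\tau_n=\langle DV_n,-DL^{-1}V_n\rangle$, where $L$ is the Ornstein--Uhlenbeck generator.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, let $m\ge0$. For $n$ large, $V_n$ has a density $p_{V_n}$ of class $C^m$, and
\[
\lim_{n\to\infty}\sup_{x\in\R}\bigl|p_{V_n}^{(m)}(x)-\phi_\sigma^{(m)}(x)\bigr|=0 .
\]
Moreover $\sup_x|p_{V_n}^{(m)}(x)-\phi_{\sigma_n}^{(m)}(x)|\le C\|\tau_n-\sigma_n^2\|_{m+2,2}$ for $n$ large. If $f$ is a polynomial, this Sobolev norm is at most $C\sqrt{\operatorname{Var}\tau_n}$.
\end{corollary}

\begin{example}
Every polynomial of rank $d$ satisfies $(N_d)$. Thus Theorem~\ref{thm:main} contains the main theorem of \cite{HNTX}. It also covers polynomials whose top chaos degenerates, such as $H_2+H_3$ when $\mu$ has a smooth density supported near $\pm\pi$. Condition $(N_d)$ also holds if $f^{(d)}$ is a nonzero trigonometric polynomial, or if it has finitely many zeros, all of finite order, and $|f^{(d)}(x)|\ge e^{-Cx^2}$ for large $|x|$. This includes $\cos x$, $e^x$, $\tanh x$ and $\sqrt{1+x^2}$, after removal of their Hermite components of order less than $d$.
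\end{example}

For independent summands, Gnedenko's local limit theorem \cite{GK} says that the densities converge uniformly if and only if one of them is bounded. We obtain the same statement, with an explicit criterion.

\begin{theorem}\label{thm:equiv}
Assume Hypothesis~\ref{hyp}. Suppose that $\mu$ has a nonzero absolutely continuous part, as is always the case when $d\le2$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] condition $(N_1)$;
\item[(b)] the bound \eqref{eq:neg};
\item[(c)] for every $m\ge0$, $p_{V_n}^{(m)}$ exists for large $n$ and converges uniformly to $\phi_\sigma^{(m)}$;
\item[(d)] $V_n$ has a bounded density for some $n$.
\end{enumerate}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a) need no assumption on $\mu$.
\end{theorem}

One might expect this equivalence to hold for all spectral measures. It does not, and the order $\lceil d/2\rceil$ in Theorem~\ref{thm:main} is the right one.

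\begin{theorem}\label{thm:counter}
Let $d\ge4$ and $1\le j<d/2$. There exist a sequence $X$ and a Schwartz function $f$ of rank $d$, satisfying Hypothesis~\ref{hyp} and $(N_j)$, and numbers $\delta_n\to0$, such that along a subsequence
\[
\bP\bigl(|V_n|+\|DV_n\|\le\delta_n\bigr)\ge\delta_n^{o(1)} .
\]
Along this subsequence $\E[\|DV_n\|^{-p}]\to\infty$ for every $p>0$, and the laws of $V_n$ do not have uniformly bounded densities.
\end{theorem}

Hence, for every $d\ne3$, the least $j\ge1$ such that $(N_j)$ guarantees density convergence for all $\rho\in\ell^d$ is exactly $\lceil d/2\rceil$. One case remains open. For $d=3$ and $\mu$ singular we prove that $(N_2)$ is sufficient, but we do not know whether $(N_1)$ is.

The proof of \cite{HNTX} uses the causal representation of $X$ and the Carbery--Wright inequality, neither of which is available here. We use the following tools instead.
\begin{itemize}
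\item Small ball estimates descend from $D^jV_n$ to $DV_n$. This is an iteration of the Gaussian randomization of the gradient used in \cite{HMP,ADP}. Together with concentration and the main theorem of \cite{HMP}, it controls $\bP(\|DV_n\|\le\ep)$ down to any polynomial scale $\ep=n^{-B}$.
\item Below such scales we use a deterministic bound. Testing $D^jV_n$ against divided differences in the spectral variable produces a Hankel matrix whose determinant is a polynomial on the unit disk. We bound it from below by harmonic measure, as Borwein and Erd\'elyi \cite{BE} did for polynomials with bounded coefficients. We also use a Gaussian version of Lovett's inequality for the analytic rank of tensors \cite{Lov}.
\end{itemize}

Section~\ref{sec:prelim} collects these tools, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Corollary~\ref{cor} and Theorem~\ref{thm:equiv} are proved in Section~\ref{sec:dens}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

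\section{Preliminaries}\label{sec:prelim}

Hypothesis~\ref{hyp} is in force in Sections~\ref{sec:prelim}--\ref{sec:dens}. Unless stated otherwise, the constants $c,C>0$ do not depend on $n$.

\subsection{Spectral representation}

Let $\fh$ be the Euclidean space spanned by vectors $e_0,\dots,e_{n-1}$ with $\langle e_k,e_l\rangle=\rho(k-l)$. We write $X_k=\langle e_k,\xi\rangle$ for $0\le k<n$, where $\xi$ is a standard Gaussian vector of $\fh$. The vectors $Y^1,Y^2,\dots$ are independent copies of $\xi$. Tensors are identified with multilinear forms and carry the Hilbert--Schmidt norm. For $b\in\R^n$, set $T_b^r=\sum_kb_ke_k^{\otimes r}$ and $P_b(z)=\sum_kb_kz^k$. Then
\begin{equation}\label{eq:norm}
\|T_b^r\|^2=\sum_{k,l}b_kb_l\,\rho(k-l)^r=\int|P_b(e^{\ii x})|^2\,\mu^{*r}(dx).
\end{equation}
By H\"older's inequality, and then by integrating a Fej\'er kernel against $\mu$,
\begin{equation}\label{eq:frostman}
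\sum_{|k|<m}|\rho(k)|\le Cm^{1-1/d},\qquad \mu(I)\le C|I|^{1/d}\quad\text{for every arc }I .
\end{equation}
In particular $\mu$ has no atom, the $e_k$ are linearly independent, and $\sup_{k\ne0}|\rho(k)|<1$.

We extend $\langle\cdot,\cdot\rangle$ bilinearly to the complexification $\fh_\C$. The map $e_k\mapsto e^{\ii kx}$ embeds $\fh_\C$ isometrically in $L^2(\mu)$. Hence for each $\varphi\in L^2(\mu)$ there is $v\in\fh_\C$ with
\begin{equation}\label{eq:CM}
\langle e_k,v\rangle=\int e^{\ii kx}\varphi(x)\mu(dx)\quad(0\le k<n),\qquad\|v\|\le\|\varphi\|_{L^2(\mu)} .
\end{equation}

The next bound on contractions is the usual $TT^*$ argument of Fourier restriction theory.

\begin{lemma}\label{lem:contr}
If $r\ge d+1$ and $1\le i<r$, then $\|T_b^r\otimes_iT_b^r\|\le C\|b\|_2^{1-1/d}\|b\|_\infty^{1/d}\|T_b^r\|$.
\end{lemma}

\begin{proof}
For $\psi\in\fh^{\otimes i}$ let $S_i\psi=(\langle e_k^{\otimes i},\psi\rangle)_k$. The operator $S_iS_i^*$ is a restriction of the convolution by $\rho^i\in\ell^{s_i}$, where $s_i=\max(d/i,1)$. Young's inequality gives $\|S_i\psi\|_{2s_i}\le C\|\psi\|$. Since $1/s_i+1/s_{r-i}\ge1+1/d$, H\"older's inequality yields
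\[
|\langle T_b^r,\psi\otimes\psi'\rangle|\le C\|b\|_{2d/(d-1)}\|\psi\|\|\psi'\|\le C\|b\|_2^{1-1/d}\|b\|_\infty^{1/d}\|\psi\|\|\psi'\| .
\]
This bounds the operator norm of $T_b^r:\fh^{\otimes i}\to\fh^{\otimes(r-i)}$. The norm of the contraction is at most this operator norm times $\|T_b^r\|$.
\end{proof}

\subsection{Malliavin calculus}\label{ss:mall}

Our functionals depend on finitely many Gaussian variables, so $D$ is the ordinary gradient. We denote its adjoint by $\delta$ and the Gaussian Sobolev norms by $\|\cdot\|_{k,p}$. Meyer's inequalities, the $L^p$ Poincar\'e inequality and hypercontractivity hold with constants independent of the dimension; see \cite{NP,Nua}.

We have $D^rV_n=n^{-1/2}T_a^r$ with $a_k=f^{(r)}(X_k)$. If $r\ge d$, then \eqref{eq:norm} gives $\|D^rV_n\|^2\le Cn^{-1}\sum_kf^{(r)}(X_k)^2$, which is bounded in every $L^p$. If $0\le r<d$, then $D^rV_n$ is centered, and the Poincar\'e inequality bounds its $L^p$ norm by that of $D^{r+1}V_n$. Therefore
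\begin{equation}\label{eq:sob}
\sup_n\|V_n\|_{k,p}<\infty\quad\text{for all }k,p .
\end{equation}

The following localized integration by parts is standard.

\begin{lemma}\label{lem:ibp}
Let $F$ be a smooth functional with finite Sobolev norms of all orders. For $K\ge1$, $0<\ep\le1$ and $t\ne0$,
\[
|\E[e^{\ii tF}]|\le\bP(\|DF\|\le\ep)+C(|t|\ep^4)^{-K},
\]
where $C$ depends only on $K$ and on bounds for finitely many Sobolev norms of $F$.
\end{lemma}

\begin{proof}
Take smooth functions $\chi,\theta$ on $[0,\infty)$ with $0\le\chi\le1$, $\chi=0$ on $[0,1/2]$, $\chi=1$ on $[1,\infty)$, and $\theta(x)=1/x$ for $x\ge1/4$. Put
\[
U=\ep^{-2}\theta(\|DF\|^2/\ep^2)DF,\qquad Z_0=\chi(\|DF\|^2/\ep^2),\qquad Z_{l+1}=\delta(Z_lU).
\]
Each $Z_l$ vanishes on the open set $\{\|DF\|^2<\ep^2/2\}$, and $\langle DF,U\rangle=1$ elsewhere. Hence $\ii t\,\E[Z_le^{\ii tF}]=\E[Z_{l+1}e^{\ii tF}]$. We have $\|Z_0\|_{k,p}\le C\ep^{-2k}$ and $\|U\|_{k,p}\le C\ep^{-2-2k}$. By induction, Leibniz's rule and Meyer's inequalities give $\|Z_l\|_{k,p}\le C\ep^{-4l-2k}$. Finally $\E[1-Z_0]\le\bP(\|DF\|\le\ep)$.
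\end{proof}

Define $\Lambda_r=\|D^rV_n(Y^1,\dots,Y^{r-1},\cdot)\|$, so that $\Lambda_1=\|DV_n\|$.

\begin{lemma}\label{lem:descent}
For all $r,K\ge1$ there is $C$ such that, for all $n$ and $0<\ep\le1$,
\[
\bP\bigl(\|DV_n\|\le\ep^{5^{r-1}}\bigr)\le2^{r-1}\bP(\Lambda_r\le\ep)+C\ep^K .
\]
\end{lemma}

\begin{proof}
Consider $F=D^iV_n(Y^1,\dots,Y^i)$ as a functional of $(\xi,Y^1,\dots,Y^i)$. Its Sobolev norms are bounded uniformly in $n$, by \eqref{eq:sob} and hypercontractivity conditionally on $\xi$. Differentiating in $\xi$ shows that $\|DF\|\ge\Lambda_{i+1}$, and integrating in $Y^i$ shows that $\E[e^{\ii tF}]=\E[e^{-t^2\Lambda_i^2/2}]$. Lemma~\ref{lem:ibp} with $t=\ep^{-5}$ gives
\begin{equation}\label{eq:onestep}
\bP(\Lambda_i\le\ep^5)\le2\,\E[e^{-t^2\Lambda_i^2/2}]\le2\,\bP(\Lambda_{i+1}\le\ep)+C\ep^K .
\end{equation}
It remains to iterate.
\end{proof}

For $n=1$, inequality \eqref{eq:onestep} also shows that $(N_{i+1})$ implies $(N_i)$.

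\subsection{The bias of a multilinear form}

For a real $r$-linear form $T$ on a product of Euclidean spaces, and independent standard Gaussian vectors $Y^i$ of these spaces, let
\[
\beta(T)=\E\bigl[e^{\ii T(Y^1,\dots,Y^r)}\bigr]=\E\bigl[e^{-\|T(Y^1,\dots,Y^{r-1},\cdot)\|^2/2}\bigr].
\]
The second expression shows that
\begin{equation}\label{eq:sb}
\bP\bigl(\|T(Y^1,\dots,Y^{r-1},\cdot)\|\le\ep\bigr)\le2\beta(T/\ep).
\end{equation}
The proof of the next lemma adapts the one given by Lovett \cite{Lov} over finite fields.

\begin{lemma}\label{lem:bias}
(i) Restricting the variables of $T$ to subspaces does not decrease $\beta(T)$.

(ii) If $T$ is an $r$-linear form on $\fh$, and $T_\C$ is its complex multilinear extension, then $\beta(T)^{2^{r-1}}\le\beta(2^{-r(r-1)/2}\re T_\C)$. Here $\fh_\C$ is regarded as a real Euclidean space.
\end{lemma}

\begin{proof}
We first claim that $|\E[e^{\ii R}]|\le\beta(T)$ whenever $R(Y^1,\dots,Y^r)$ is affine in each variable and has $r$-linear part $T$. Write $R=\langle Y^1,A\rangle+R_0$, with $A$ and $R_0$ not depending on $Y^1$. Then $|\E[e^{\ii R}]|\le\E[e^{-\|A\|^2/2}]=\E[e^{\ii\langle Y^1,A\rangle}]$. This removes the terms not involving $Y^1$, and repeating the operation for $Y^2,\dots,Y^r$ proves the claim. Conditioning on the components orthogonal to the subspaces gives (i).

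Next let $T_1,\dots,T_J$ be forms on the same spaces, and let $Y_1,\dots,Y_J$ be independent copies of $(Y^1,\dots,Y^r)$. Write $Y_l=J^{-1/2}Z+Y_l'$, where $Z=J^{-1/2}\sum_lY_l$ is standard and independent of $(Y_l')_l$. Applying the claim conditionally on $(Y_l')_l$, we get
\[
\prod_l\beta(T_l)=\E\bigl[e^{\ii\sum_lT_l(Y_l)}\bigr]\le\beta\Bigl(J^{-r/2}\sum_lT_l\Bigr).
\]
Now $\re T_\C$ is the sum of $J=2^{r-1}$ forms, each obtained by evaluating $\pm T$ on real or imaginary parts of the arguments. Each of them has bias $\beta(T)$, and (ii) follows.
\end{proof}

We shall use the following result \cite[Theorem~3]{HMP}: if a sequence $F_k$ in a fixed Wiener chaos converges in law to $\mathcal N(0,1)$, then $\limsup_k\E[\|DF_k\|^{-p}]<\infty$ for every $p$.

\begin{lemma}\label{lem:flat}
For all $r,p\ge1$ there are $\omega,C>0$ with the following property. If $T\ne0$ is a symmetric $r$-tensor on a Euclidean space and $\|T\otimes_iT\|\le\omega\|T\|^2$ for $1\le i<r$, then
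\[
\bP\bigl(\|T(Y^1,\dots,Y^{r-1},\cdot)\|\le\ep\bigr)\le C(\ep/\|T\|)^p\quad\text{for all }\ep>0 .
\]
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:sb}, there are unit tensors $T_k$ whose contractions tend to zero and such that $\sup_{t>0}t^p\beta(tT_k)\to\infty$. The variable $F_k=T_k(Y^1,\dots,Y^r)$ lies in the $r$th chaos and has variance one. The contractions of its symmetrized kernel are bounded by those of $T_k$, so $F_k\to\mathcal N(0,1)$ in law by the fourth moment theorem \cite{NuP}. The result just quoted and Lemma~\ref{lem:ibp} with $\ep=t^{-1/5}$ bound $\sup_tt^p\beta(tT_k)$ for large $k$, a contradiction.
\end{proof}

\subsection{A key lemma}

We now prove that $T_a^j$ has a small bias as soon as a few of the first coefficients $a_k$ are not too small. Let $\mathcal P_m$ be the space of complex polynomials of degree less than $m$, with the Euclidean norm of the coefficients. We begin by constructing test vectors.

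\begin{lemma}\label{lem:test}
Let $m\ge1$ and $0<\ell\le1$. There is a finite union of arcs $\Omega$ with $\mu(\Omega)\ge1-8\ell$ such that, for each $\lambda\in\Omega$, some linear map $L_\lambda:\mathcal P_m\to\fh_\C$ satisfies
\[
\|L_\lambda Q\|\le C\ell^{-2dm}\|Q\|,\qquad|\langle e_k,L_\lambda Q\rangle-Q(k)e^{\ii k\lambda}|\le Cn^m\ell\|Q\|\quad(0\le k<n).
\]
The constant $C$ depends only on $m$ and $\rho$.
\end{lemma}

\begin{proof}
Cut the circle into at most $8/\ell$ arcs of length at most $\ell$, and let $\Omega$ be the union of those of mass at least $\ell^2$. Let $\lambda$ belong to such an arc. Split this arc into $2m$ consecutive arcs of equal mass. By \eqref{eq:frostman} each has length at least $c\ell^{2d}$. Taking every other one, we obtain arcs $B_0,\dots,B_{m-1}$ of mass at least $c\ell^2$, at mutual distances at least $c\ell^{2d}$.

For $u<m$ and $x_s\in B_s$, the Hermite--Genocchi formula for divided differences gives
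\[
u!\sum_{s=0}^u\frac{e^{\ii kx_s}}{\prod_{s'\le u,\,s'\ne s}(x_s-x_{s'})}=(\ii k)^ue^{\ii k\lambda}+O(n^{u+1}\ell).
\]
Average over independent points $x_s$ with laws $\mu(\cdot\,|B_s)$. The left side becomes $\int e^{\ii kx}\varphi_u\,d\mu$, where $\varphi_u$ does not depend on $k$ and $|\varphi_u|\le C\ell^{-2du-2}\le C\ell^{-2dm}$. Define $L_\lambda$ on the monomial of degree $u$ to be the vector given by \eqref{eq:CM} for $\ii^{-u}\varphi_u$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $\mu^{*j}$ has a nonzero absolutely continuous part. Let $N\ge1$ and $m=jN$. There is $A>0$ such that, for every $M\ge m$, there are $\eta_0,C>0$ with the following property. Assume that $0<\eta\le\eta_0$, $M\le n\le1/\eta$, $a\in\R^n$, $\|a\|_\infty\le1/\eta$, and that $|a_k|\ge\eta$ for at least $m$ indices $k<M$. Then
\[
\beta(tT_a^j)\le C(t\eta^A)^{-N/2^{j-1}}\quad\text{for all }t>0 .
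\]
\end{lemma}

It is essential that $A$ does not depend on $M$.

\begin{proof}
Consider the Hankel matrix $\mathbf M(z)=\bigl(\sum_ka_kz^kk^{u+v}\bigr)_{0\le u,v<m}$. By the Cauchy--Binet formula,
\[
\Delta(z):=\det\mathbf M(z)=\sum_{|S|=m}v(S)^2\prod_{k\in S}a_kz^k,\qquad v(S)=\prod_{k<l\text{ in }S}(l-k)\ge1 ,
\]
where $S$ runs over subsets of $\{0,\dots,n-1\}$. Below, $\eta$ is as small as needed in terms of $M$.

\step{1}{A point inside the disk} We show that $|\Delta(r)|\ge\eta^{3m}/2$ for some $r$ in the interval $[\eta^{2/M},\eta^{1/M}]\subset(0,1/2]$. Put $M'=(4m+1)M$. For $r$ in this interval, the sets $S$ with $\max S\ge M'$ contribute at most
\[
\eta^{-m}\sum_{s\ge M'}s^{m+m^2}r^s\le C\eta^{3m+1}.
\]
Let $K=4\sum v(S)^2$, the sum being over the $m$-subsets of $\{0,\dots,M'-1\}$. We want any two nonzero numbers $|a_k|r^k$, $k<M'$, to differ by a factor at least $K$. This excludes a set of values of $\log r$ of measure at most $2M'^2\log K$, whereas $\log r$ ranges over an interval of length $M^{-1}\log(1/\eta)$. So such an $r$ exists.

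Let $S_0$ index the $m$ largest of these numbers, and let $w$ be their product. At least $m$ of the numbers are at least $\eta^3$, so $w\ge\eta^{3m}$. For every other $m$-subset of $\{0,\dots,M'-1\}$ the product is at most $w/K$. Hence $|\Delta(r)|\ge\frac34w-C\eta^{3m+1}\ge\eta^{3m}/2$.

\step{2}{A point on the circle} With $\Omega$ as in Lemma~\ref{lem:test}, let $\Theta=\Omega+\dots+\Omega$ ($j$ terms). Then $\mu^{*j}(\Theta)\ge1-8j\ell$. Since $\mu^{*j}$ has a nonzero absolutely continuous part, the normalized Lebesgue measure of $\Theta$ is at least some $\theta_0>0$, for all small $\ell$.

On the closed unit disk $\|\mathbf M(z)\|\le m\eta^{-2m}\le\eta^{-3m}$, so $|\eta^{3m^2}\Delta|\le1$. The function $\log|\Delta|$ is subharmonic, and the Poisson kernel at $r$ is at least $1/3$. Therefore
\[
\log|\eta^{3m^2}\Delta(r)|\le\frac{\theta_0}3\,\log\sup_{x\in\Theta}|\eta^{3m^2}\Delta(e^{\ii x})| .
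\]
Combine this with Step 1 and the bound on $\|\mathbf M\|$. We find $\lambda_1,\dots,\lambda_j\in\Omega$ such that, at $z=e^{\ii(\lambda_1+\dots+\lambda_j)}$, the least singular value of $\mathbf M(z)$ is at least $\eta^{A_1}$. Here $A_1$ depends only on $m$ and $\theta_0$. In particular it does not depend on $\ell$, and we now choose $\ell=\eta^{A_1+jm+3}$.

\step{3}{The bias} Write $T=T_a^j$ and $L_i=L_{\lambda_i}$. For $Q_1,\dots,Q_{j-1}\in\mathcal P_N$ and $Q_j\in\mathcal P_m$, Lemma~\ref{lem:test} gives
\[
\Bigl|T_\C(L_1Q_1,\dots,L_jQ_j)-\sum_ka_kz^k\prod_{i\le j}Q_i(k)\Bigr|\le C\|a\|_1n^{jm}\ell\prod_{i\le j}\|Q_i\|\le C\eta^{A_1+1}\prod_{i\le j}\|Q_i\| .
\]
The sum over $k$ is the bilinear form $\mathbf M(z)$ evaluated at $Q_1\cdots Q_{j-1}\in\mathcal P_m$ and $Q_j$. By compactness $\|Q_1\cdots Q_{j-1}\|\ge c\prod_{i<j}\|Q_i\|$. Optimizing over $Q_j$, we obtain
\[
\|T_\C(L_1Q_1,\dots,L_{j-1}Q_{j-1},\cdot)\|\ge c\,\eta^{A_1}\ell^{2dm}\prod_{i<j}\|Q_i\| .
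\]
Thus for $i<j$ the spaces $\mathcal V_i=L_i(\mathcal P_N)$ have real dimension $2N$. Moreover, for some $A$ depending only on $A_1,j,m,d$,
\[
\|\re T_\C(v_1,\dots,v_{j-1},\cdot)\|\ge\eta^A\prod_{i<j}\|v_i\|\qquad(v_i\in\mathcal V_i).
\]
Let $\zeta_i$ be independent standard Gaussian vectors of $\mathcal V_i$, and note that $\E\|\zeta_i\|^{-N}<\infty$. By Lemma~\ref{lem:bias}(i),
\[
\beta(t\re T_\C)\le\E\Bigl[\exp\Bigl(-\tfrac12t^2\eta^{2A}\prod_{i<j}\|\zeta_i\|^2\Bigr)\Bigr]\le C(t\eta^A)^{-N}.
\]
Lemma~\ref{lem:bias}(ii) completes the proof. When $j=1$ the empty products equal one.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The first two steps use only Hypothesis~\ref{hyp}. They show that for every $p$ there are $C$ and $n_0$ such that
\begin{equation}\label{eq:coarse}
\bP(\|DV_n\|\le\ep)\le C(\ep^p+n^{-p})\qquad(\ep>0,\ n\ge n_0).
\end{equation}
The third step removes the term $n^{-p}$.

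\step{1}{Proof of \eqref{eq:coarse} when $f$ is not a polynomial} Choose $r\ge d+1$ such that $\sum_{k\ne0}|\rho(k)|^r\le1/2$, and put $a_k=f^{(r)}(X_k)$. By \eqref{eq:norm}, $\|T_a^r\|^2\ge\|a\|_2^2/2$.

Since $f^{(r)}\not\equiv0$, there is a Lipschitz function $\psi\not\equiv0$ with $0\le\psi\le(f^{(r)})^2$. By \eqref{eq:frostman}, the covariance matrix of $(X_k)_{0\le k<n}$ has operator norm at most $Cn^{1-1/d}$. So $n^{-1}\sum_k\psi(X_k)$ is a $Cn^{-1/(2d)}$-Lipschitz function of $\xi$, and Gaussian concentration gives
\[
\bP(\|a\|_2^2\le cn)\le e^{-cn^{1/d}} .
\]
Also $\bP(\|a\|_\infty\ge n^{1/4})\le Cn^{-p}$, because $a_0$ has moments of all orders. Outside these two events, $\|D^rV_n\|\ge c$ and Lemma~\ref{lem:contr} gives
\[
\|T_a^r\otimes_iT_a^r\|\le Cn^{-1/(4d)}\|T_a^r\|^2\qquad(1\le i<r).
\]
Applying Lemma~\ref{lem:flat} conditionally on $\xi$, we get $\bP(\Lambda_r\le\ep)\le C(\ep^p+n^{-p})$ for large $n$. As $p$ is arbitrary, Lemma~\ref{lem:descent} yields \eqref{eq:coarse}.

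\step{2}{Proof of \eqref{eq:coarse} when $f$ is a polynomial} Let $q$ be the degree of $f$. Then $V_n=\sum_{i=d}^qI_i(u_i)$, where $I_i$ is the multiple integral and $u_i=c_in^{-1/2}\sum_ke_k^{\otimes i}$. Put $s_i=\|u_i\|$. Since $\sigma^2>0$, some $s_{i_0}$ has a positive limit. The contractions of $u_{i_0}$ tend to zero, by Theorem~\ref{thm:BM} for $H_{i_0}$ and the fourth moment theorem. For $i>i_0$, Lemma~\ref{lem:contr} bounds the contractions of $u_i$ by $Cn^{-1/(2d)}s_i$.

Let $b=4^{-q}/(4d)$ and $n^{-b}\le\ep\le\ep_0$, with $\ep_0$ a small constant. Let $i\ge i_0$ be the largest index such that $s_i\ge\ep^{4^i}$. Then $s_i\ge n^{-1/(4d)}$, so Lemma~\ref{lem:flat} applies to $u_i$ for large $n$. Write $D^iV_n=i!\,u_i+R$. By hypercontractivity, the $L^p$ norm of $\|R(Y^1,\dots,Y^{i-1},\cdot)\|$ is at most $C\sum_{l>i}s_l\le C\ep^{4^{i+1}}$. With $\ep'=\ep^{2\cdot4^i}$ we obtain
\[
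\bP(\Lambda_i\le\ep')\le C(\ep'/s_i)^p+C(\ep^{4^{i+1}}/\ep')^p\le C\ep^p .
\]
By Lemma~\ref{lem:descent}, $\bP(\|DV_n\|\le\ep^B)\le C\ep^p$ with $B=2\cdot4^q5^{q-1}$. For $\ep<n^{-b}$ we use this bound at $n^{-b}$. Since $b$ and $B$ do not depend on $p$, \eqref{eq:coarse} follows.

\step{3}{Very small balls} Let $j$ be as in the second assertion of the theorem, and put $a_k=f^{(j)}(X_k)$. Fix $p\ge1$ and an integer $N\ge2^jp$, and let $m$ and $A$ be given by Lemma~\ref{lem:key}. For $\eta\le1/n$ set $\ep=\eta^{2A+2}$. We first bound the probability that $a$ fails the assumptions of that lemma.

For every $K$ we have $\bP(\|a\|_\infty>1/\eta)\le Cn\eta^{K}\le C\eta^{K-1}$. This is at most $C\ep^p$ if $K$ is large.

Next let $J>m$ be an integer. Since $\rho(k)\to0$, we can choose $h$ so that the covariance matrix of $(X_{hl})_{0\le l<J}$ has its spectrum in $[1/2,2]$. Put $M=hJ$ and $\mathcal B=\{|f^{(j)}|<\eta\}$. If fewer than $m$ indices $k<M$ satisfy $|a_k|\ge\eta$, then some $J-m$ of the variables $X_{hl}$ lie in $\mathcal B$. Their joint density is at most $C\prod_le^{-x_l^2/4}$. By H\"older's inequality and $(N_j)$,
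\[
\int_{\mathcal B}e^{-x^2/4}dx\le C\gamma(\mathcal B)^{1/4}\le C\eta^{\kappa/4}.
\]
So this event has probability at most $C\eta^{\kappa(J-m)/4}$. We fix $J$ large enough to make this at most $C\ep^p$, which is possible because $A$ does not depend on $M$.

Outside these two events, and for $n\ge\max(M,1/\eta_0)$, \eqref{eq:sb} and Lemma~\ref{lem:key} give
\[
\bP(\Lambda_j\le\ep\mid\xi)\le2\beta\bigl(T_a^j/(\ep\sqrt n)\bigr)\le C(\ep\eta^{-A-1})^{N/2^{j-1}}=C\ep^{N/2^j}\le C\ep^p .
\]
Therefore $\bP(\Lambda_j\le\ep)\le C\ep^p$ for all large $n$ and all $\ep\le n^{-2A-2}$.

\step{4}{Conclusion} By Step 3 and Lemma~\ref{lem:descent},
\[
\bP(\|DV_n\|\le\ep)\le C\ep^{p/5^{j-1}}\qquad\text{for }\ep\le n^{-B},\quad B=5^{j-1}(2A+2).
\]
For $\ep\ge n^{-B}$ the same bound follows from \eqref{eq:coarse}, applied with $Bp$ in place of $p$. It thus holds for all $\ep>0$ and all large $n$. Since $p$ is arbitrary, \eqref{eq:neg} is proved.\qed

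\section{Proof of Corollary \ref{cor} and Theorem \ref{thm:equiv}}\label{sec:dens}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use only Hypothesis~\ref{hyp} and \eqref{eq:neg}. Let $K=m+2$. For large $n$, \eqref{eq:sob} and \eqref{eq:neg} allow $K$ integrations by parts with $U=DV_n/\|DV_n\|^2$. They give
\begin{equation}\label{eq:weighted}
|\E[Ze^{\ii tV_n}]|\le C(1+|t|)^{-K}\|Z\|_{K,2}.
\end{equation}
With $Z=1$, the first assertion follows from Fourier inversion, Theorem~\ref{thm:BM} and dominated convergence.

The function $\varphi(t)=\E[e^{\ii tV_n}]$ satisfies $\varphi'(t)=-t\,\E[\tau_ne^{\ii tV_n}]$. Hence, for $t>0$,
\[
\varphi(t)-e^{-\sigma_n^2t^2/2}=-\int_0^ts\,e^{-\sigma_n^2(t^2-s^2)/2}\,\E[(\tau_n-\sigma_n^2)e^{\ii sV_n}]\,ds .
\]
Splitting the integral at $t/2$ and using \eqref{eq:weighted}, we bound it by $C(1+t)^{-K}\|\tau_n-\sigma_n^2\|_{K,2}$. Fourier inversion gives the second assertion. If $f$ is a polynomial, $\tau_n-\sigma_n^2$ is centered and lies in a fixed finite sum of chaoses, on which the Sobolev norms are equivalent.
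\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(b), the preceding proof gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is clear. Suppose that (a) fails. Fix $n$ and put $m=4n$. In this proof the constants may depend on $n$.

For each $\kappa>0$ there are arbitrarily small $\ep$ with $\gamma(|f'|\le\ep)\ge\ep^\kappa$. Set $R^2=4\kappa\log(1/\ep)$ and $h=\ep^{1/m}$. The set $B=\{|f'|\le\ep\}\cap[-R,R]$ has Lebesgue measure at least $\ep^\kappa$. So some interval $I\subset[-R-1,R+1]$ of length $h$ satisfies $|B\cap I|\ge\ep^{2\kappa}h$.

The function $f^{(m+1)}(x)^2e^{-x^2/2}$ is bounded, since it is integrable together with its derivative. Thus $|f^{(m+1)}|\le C\ep^{-2\kappa}$ on $I$. By Taylor's formula, $f'$ is within $C\ep^{1-2\kappa}$ of a polynomial $Q$ of degree less than $m$ on $I$. The Remez inequality $\sup_I|Q|\le(4|I|/|B\cap I|)^{m-1}\sup_{B\cap I}|Q|$ then gives
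\[
\sup_I|f'|\le C\ep^{1-2m\kappa}.
\]
The vector $(X_k)_{0\le k<n}$ is nondegenerate, so it lies in $I^n$ with probability at least $ch^ne^{-CR^2}=c\,\ep^{1/4+4C\kappa}$. On this event $V_n$ lies in a fixed interval of length $C\ep^{1-2m\kappa}$. Taking $\kappa$ small and letting $\ep\to0$, we see that $V_n$ has no bounded density.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

For a singular spectral measure, $T_a^j$ can be extremely small although no $a_k$ is as small. We shall make $f$ equal to a multiple of $a_k(y-x_k)^j$ near suitable points $x_k$. Then $V_n$ is almost zero whenever each $X_k$ is close to $x_k$, and we show that this event is not too unlikely.

Put $d_0=\max(2j+1,4)\le d$. Choose positive numbers $\alpha,g,\lambda$ such that
\begin{equation}\label{eq:param}
\frac2{d_0}<\alpha<g,\qquad\lambda>g-(1-g)(1-j\alpha),\qquad\lambda\Bigl(1+\frac\alpha2\Bigr)<g,\qquad\lambda+g<1 .
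\end{equation}
To see that this is possible, take $\alpha=g=2/d_0$. The lower bound on $\lambda$ is then $1/4$ if $j=1$, and $(d_0+2)/d_0^2$ if $j\ge2$. These values satisfy the last two inequalities strictly, since $(d_0+1)(d_0+2)<2d_0^2$ for $d_0\ge5$. A small perturbation gives \eqref{eq:param}.

\step{1}{The spectral measure} We use a theorem of Kahane (\cite[Chapter~17]{Kah}, \cite[Chapter~12]{Mat}). If a probability measure on $[0,1]$ gives mass at most $C|I|^b$ to each interval $I$, with $0<b\le1$, then its image $\nu$ under Brownian motion almost surely satisfies $|\hat\nu(t)|\le C_\ep|t|^{-b+\ep}$ for every $\ep>0$.

Apply this to the natural measure on a self-similar Cantor set of dimension $b$, where $1/d_0<2b<\alpha/2$. By the H\"older continuity of Brownian paths, $\supp\nu$ is covered by $Cr^{-\alpha/2}$ intervals of length $r$, for every $r\le1$. After a dilation, $\supp\nu$ has diameter at most $1/j$. Let $\mu$ be the law of the difference of two independent variables of law $\nu$. It has the following properties:
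\begin{itemize}
\item $\rho=|\hat\nu|^2$ is nonnegative and belongs to $\ell^{d_0}\subset\ell^d$;
\item $\mu([-r,r])\ge cr^{\alpha/2}$ for $r\le1$, by the Cauchy--Schwarz inequality;
\item $\supp\mu$ and $\supp\mu^{*j}$ lie in $[-1,1]$, and are covered by $Cr^{-\alpha}$ and $Cr^{-j\alpha}$ intervals of length $r$, respectively.
\end{itemize}
From now on $n$ is large and even. We set
\[
G=n^g,\qquad L=n^\lambda,\qquad\ell=G/n,\qquad K=\lceil L\log n\rceil,\qquad k^*=\min(k,n-1-k).
\]

\step{2}{The coefficients} We construct $a\in\R^n$ such that
\begin{equation}\label{eq:coef}
\|T_a^j\|\le2n^2e^{-G/4},\qquad\frac{e^{-L}}{2n}\le|a_k|\le n\ \text{ for all }k,\qquad|a_k|\ge\frac1{2n^2}\ \text{ if }k^*\ge K .
\end{equation}
Let $\Theta\subset[-1,1]$ be a symmetric set of at most $C\ell^{-j\alpha}$ points such that each point of $\supp\mu^{*j}$ is within $\ell$ of $\Theta$. By \eqref{eq:param}, $G\ell\,\#\Theta\le L$ and $L\ell\le1$. Define
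\[
Q(z)=\exp\Bigl(-G\ell\sum_{\theta\in\Theta}\frac{1+\ell+ze^{-\ii\theta}}{1+\ell-ze^{-\ii\theta}}\Bigr)=\sum_{i\ge0}q_iz^i .
\]
The $q_i$ are real, and $q_0\ge e^{-L}$. The fraction indexed by $\theta$ has real part
\[
\frac{(1+\ell)^2-|z|^2}{|1+\ell-ze^{-\ii\theta}|^2}.
\]
This is positive for $|z|<1+\ell$, so $|q_i|\le(1+\ell)^{-i}$. It is at least $1/(2\ell)$ if $z=e^{\ii x}$ and $|x-\theta|\le\ell$, so $|Q(e^{\ii x})|\le e^{-G/2}$ on $\supp\mu^{*j}$. It is at most $6/L$ at $z=-(1-1/L)$, so $|Q|\ge e^{-6}$ at that point. Since $\sum_{i>K}(1-1/L)^i\le L/n\to0$, it follows that $\max_{i\le K}|q_i|\ge1/n$.

The truncation $Q_0(z)=\sum_{i\le n/2}q_iz^i$ satisfies $|Q_0(e^{\ii x})|\le2ne^{-G/4}$ on $\supp\mu^{*j}$. Let $U,U'$ be polynomials of degree less than $n/2$ whose coefficients are independent and uniform on $[-1,1]$. Define $a$ by
\[
P_a(z)=Q_0(z)U(z)+z^{n/2}Q_0(1/z)U'(z).
\]
The upper bounds in \eqref{eq:coef} always hold, by \eqref{eq:norm}. For each $i\le k^*$, the coefficient $a_k$ is the sum of $q_i$ times a uniform variable and of an independent variable. Hence $|a_k|\ge(2n)^{-1}\max_{i\le k^*}|q_i|$ with probability at least $1-1/(2n)$. A union bound gives a realization satisfying \eqref{eq:coef}.

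\step{3}{The center} We construct $\xi_0\in\fh$ such that $\|\xi_0\|^2=o(G)$ and the numbers $x_k=\langle e_k,\xi_0\rangle$ satisfy
\begin{equation}\label{eq:center}
\log n+1\le x_k\le n,\qquad x_k\ge\sqrt L+1\ \text{ if }k^*<K,\qquad|x_k-x_l|\ge n^{-4}\ \text{ if }k\ne l .
\end{equation}
For an integer $W\ge1$, integration of the Fej\'er kernel against $\mu$ gives
\[
s_W:=\sum_{|i|<W}(1-|i|/W)\rho(i)\ge cW\mu([-1/W,1/W])\ge cW^{1-\alpha/2}.
\]
In the Hilbert space of the whole sequence $X$, form the vector $s_W^{-1}\sum_{|i-k_0|<2W}e_i$, and let $v_{k_0,W}$ be its projection on $\fh$. Because $\rho\ge0$, we have $\langle e_k,v_{k_0,W}\rangle\ge0$ for $0\le k<n$, and $\langle e_k,v_{k_0,W}\rangle\ge1$ if moreover $|k-k_0|\le W$. Also $\|v_{k_0,W}\|^2\le16W/s_W\le CW^{\alpha/2}$. Put
\[
\xi_0=2(\log n)\,v_{0,n}+2\sqrt L\,(v_{0,K}+v_{n-1,K})+Y/n ,
\]
where $Y$ is a standard Gaussian vector of $\fh$. Each difference $x_k-x_l$ is Gaussian with variance at least $c/n^2$. So with probability tending to one, the separation in \eqref{eq:center} holds and $\|Y\|\le n$. Fix such a $Y$. By \eqref{eq:param},
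\[
\|\xi_0\|^2\le C(n^{\alpha/2}\log^2n+LK^{\alpha/2})=o(G),
\]
and the other parts of \eqref{eq:center} follow.

\step{4}{The function} Let $n$ run through a sequence of large even integers for which the intervals $[\log n,n+1]$ are disjoint. We now write $a_{n,k}$ and $x_{n,k}$, and let $I_{n,k}(s)$ be the interval of center $x_{n,k}$ and radius $sn^{-5}$. The intervals $I_{n,k}(3)$ are disjoint and lie in $(2,\infty)$.

Take smooth functions $\chi,\tilde\chi$, where $\chi=1$ on $[-1,1]$, $\supp\chi\subset[-2,2]$, $\tilde\chi=1$ on $[-2,2]$ and $\supp\tilde\chi\subset[-3,3]$. Define
\begin{align*}
u(y)&=\sum_{n,k}e^{-\log^2n}a_{n,k}(y-x_{n,k})^j\,\tilde\chi(n^5(y-x_{n,k})),\\
w(y)&=e^{-y^2}\Bigl(1-\sum_{n,k}\chi(n^5(y-x_{n,k}))\Bigr).
\end{align*}
Both are Schwartz functions, since $\log n\le y\le n+1$ on $I_{n,k}(3)$. On $I_{n,k}(2)$, \eqref{eq:coef} and \eqref{eq:center} give $|u^{(j)}(y)|\ge e^{-3y^2}$. Outside these intervals $w(y)=e^{-y^2}$.

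We next adjust the Hermite rank. Choose $\psi_0,\dots,\psi_{d-1}\in C_c^\infty(-1,1)$ with $\int\psi_iH_l\,d\gamma=\mathbf 1_{\{i=l\}}$ for $l<d$, and put $\Pi v=v-\sum_i(\int vH_i\,d\gamma)\psi_i$. Choose $\psi\in C_c^\infty(-2,2)$ equal to $H_j$ on $[-1,1]$ and such that $\int\psi\,d\gamma\ne0$. The function $\tilde w=(-1)^de^{y^2/2}(\psi e^{-y^2/2})^{(d)}$ has rank $d$ and equals $H_{j+d}$ on $[-1,1]$. Set
\[
f=\Pi u+s\,\Pi w+s'\tilde w,\qquad(s,s')\in[0,1]^2 .
\]
By construction, $\Phi=\max(|(\Pi u)^{(j)}|,|(\Pi w)^{(j)}|,|\tilde w^{(j)}|)$ satisfies $\int\Phi^{-\kappa}d\gamma<\infty$ for some $\kappa\in(0,1)$. Since $\iint|f^{(j)}(y)|^{-\kappa}ds\,ds'\le C\Phi(y)^{-\kappa}$, Fubini's theorem shows that $(N_j)$ holds for almost every $(s,s')$. The rank of $f$ is exactly $d$ for almost every $(s,s')$ as well. Fix such a pair. As $\rho\ge0$, we have $\sigma^2\ge d!\,c_d^2>0$. Finally,
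\begin{equation}\label{eq:local}
f(y)=e^{-\log^2n}a_{n,k}(y-x_{n,k})^j\qquad\text{on }I_{n,k}(1).
\end{equation}

\step{5}{Conclusion} Let $B=\{\zeta\in\fh:\|\zeta\|\le n,\ \max_k|\langle e_k,\zeta\rangle|\le n^{-5}\}$. If $\zeta=\xi-\xi_0$ lies in $B$, then \eqref{eq:local} gives
\[
V_n=n^{-1/2}e^{-\log^2n}\,T_a^j(\zeta,\dots,\zeta),\qquad DV_n=jn^{-1/2}e^{-\log^2n}\,T_a^j(\zeta,\dots,\zeta,\cdot).
\]
By \eqref{eq:coef}, $|V_n|+\|DV_n\|\le\delta_n:=e^{-G/5}$ on this event.

It remains to bound its probability from below. Split $\supp\mu$ into at most $Cn^\alpha$ pieces of diameter at most $1/n$. On each piece, the functions $e^{\ii kx}$ with $0\le k<n$ are within $n^{-7}$ of polynomials of degree at most $\log n$. Projecting from $L^2(\mu)$ onto $\fh_\C$ and taking real and imaginary parts, we obtain a subspace $\mathcal V\subset\fh$ of dimension at most $Cn^\alpha\log n$ that lies within $n^{-7}$ of every $e_k$.

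Write $\xi=\xi'+\xi''$ with $\xi'\in\mathcal V$ and $\xi''\perp\mathcal V$. If $\|\xi'\|\le n^{-5}/2$ and $\|\xi''\|\le n/2$, then $\xi\in B$. These two events are independent, so $\bP(\xi\in B)\ge\exp(-Cn^\alpha\log^2n)$. Since $B$ is symmetric, the Cameron--Martin formula gives
\[
\bP(\xi-\xi_0\in B)\ge e^{-\|\xi_0\|^2/2}\,\bP(\xi\in B)\ge e^{-o(G)}=\delta_n^{o(1)} .
\]
This is the announced estimate, and the last sentence of the theorem follows from it.\qed

\end{document}
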